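\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ov}{\overline}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\PP}{\mathcal{P}'}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\h}{\mathfrak{h}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
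\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[The Burau representation at roots of unity]
{Schur--Weyl duality for the Burau representation at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
Let $\bE$ be the $n$-dimensional Burau representation of the braid group
$B_n$ at a complex parameter $q\ne0$, and let $d$ be the multiplicative
order of $-q$. When $d=\infty$, Doty and Giaquinto proved that $B_n$ and
the rook algebra $\PP_r([n]_q)$ generate each other's centralizers on
$\bE^{\otimes r}$, and they asked for the centralizer of $B_n$ at roots
of unity. We treat every $q$, including the non-semisimple case
$[n]_q=0$. Apart from $q=\pm1$ and seven pairs $(n,d)$, which we handle
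separately, the centralizer is generated by the rook algebra and two
explicit operators acting on $d(n-1)$ tensor places. For all $n$, $q$
and $r$ we decide whether each half of the duality with the rook algebra
holds, and whether $\bE^{\otimes r}$ has the double centralizer property.
\end{abstract}
\maketitle

\section{Introduction}\noindent
The ground field is $\C$, and $n\ge2$, $r\ge1$ are integers. Let $\bE$ be
the unreduced Burau representation of $B_n$ at $q\in\C^\times$, and put
$[n]_q=1+q+\cdots+q^{n-1}$. The algebra $\PP_r([n]_q)$ of partial
permutation diagrams, or rook algebra, acts on $\bE^{\otimes r}$ and
commutes with $B_n$. The main theorem of Doty and Giaquinto
\cite[\S9]{DG} says that if $q$ is not a root of unity then
\begin{align}
\im\PP_r([n]_q)&=\End_{B_n}(\bE^{\otimes r}),\tag{I}\label{I}\\
\im\C B_n&=\End_{\PP_r([n]_q)}(\bE^{\otimes r}).\tag{II}\label{II}
\end{align}
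They pose the problem of describing $Z_r=\End_{B_n}(\bE^{\otimes r})$ at
roots of unity with $[n]_q\ne0$. If $[n]_q=0$ then $\bE$ is not
semisimple, and it is not even clear whether one has the double
centralizer property
\begin{equation}
\im\C B_n=\End_{Z_r}(\bE^{\otimes r}).\tag{III}\label{III}
\end{equation}

Here we make no assumption on $q$. Let $d\in\{1,2,\dots,\infty\}$ be the
multiplicative order of $-q$. Define
\[
N(n,d)=d(n-1),
\]
except that $N(n,2)=2$, $N(n,1)=2$ for $n\ge3$, $N(2,1)=\infty$, and
\[
\begin{array}{c|ccccc|cc}
(n,d)&(3,3)&(3,4)&(3,5)&(4,3)&(5,3)&(4,4)&(6,3)\\ \hline
N(n,d)&3&4&6&3&4&8&8
\end{array}
\]
Theorem \ref{thm:main}, the main result, states that \eqref{I} holds if
and only if $r<N(n,d)$. If $[n]_q\ne0$ or $q=-1$, then \eqref{II} holds
in the same range and \eqref{III} always holds. If $[n]_q=0$ and
$q\ne-1$, then each of \eqref{II} and \eqref{III} holds if and only if
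$r<N(n-1,d)$. In this last case the two halves of the duality break down
at different tensor powers.

We also describe $Z_r$ beyond the threshold. Suppose that $q\ne\pm1$ and
that $(n,d)$ is not in the table. By Theorem \ref{thm:ordinary}, $Z_r$ is
generated by the rook algebra and the $d$th tensor powers of two
determinant-like operators. Corollary \ref{cor:dim} gives its dimension.
Neither statement depends on whether $[n]_q$ vanishes. Generators at
$q=-1$ are given in Theorem \ref{thm:minus}, and $q=1$ is the classical
case of the partition algebra \cite{Jones}.

The seven pairs in the table are governed by finite complex reflection
groups, and there our description of $Z_r$ is less compact. For the first
five, Theorem \ref{thm:platonic} gives generators once $r$ reaches an
explicit bound, and obtains the earlier $Z_r$ by idempotent truncation.
For the last two, Theorem \ref{thm:euclid} gives a spanning set for all
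$r$, but no short list of generators.

As in \cite{DG}, the starting point is the Zariski closure of the image
of $B_n$ (Theorem \ref{thm:density}). Much is known about this closure,
especially on the irreducible part of $\bE$; see
\cite{ACampo,Coxeter,FLW,Kuperberg,McMullen,Venky,MN}. We claim no novelty
for the density phenomenon, and Appendix \ref{sec:proof} supplies a short
proof of the exact statement we need. The rook algebra is known to give
the centralizer of the stabilizer of a vector and a covector. This is due
to Solomon \cite{Solomon} in the semisimple case, and in general it is an
instance of a theorem of Vust; see \cite{KP,BK}. We recover it along the
way. At $q=-1$ we meet Proctor's odd symplectic groups \cite{Proctor} and
a symplectic version of the partial Brauer diagrams of \cite{dMH,MM}.
The seven exceptional thresholds rely on character computations of
Bannai, Navarro, Rizo and Tiep \cite{BNRT}. Recently Hoang and Souli\'e
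\cite{HS} computed, at all parameters, the coinvariants of a tensor
product of two Burau representations.

\section{The Burau representation and its closure}\label{sec:burau}\noindent
The representation in \cite{DG} has two parameters, with $q=-q_2/q_1$.
Rescaling the generators changes none of the algebras above, so we take
$q_1=1$. Let $\ee_1,\dots,\ee_n$ be the basis of $\bE$ and
$\ee_1^*,\dots,\ee_n^*$ its dual basis. The generator $\sigma_i$ acts as
\[
\sigma_i=1+\ff_i\otimes\alpha_i,\qquad
\ff_i=\ee_{i+1}-q\ee_i,\qquad \alpha_i=\ee_i^*-\ee_{i+1}^*.
\]
Its determinant is $-q$, and
\begin{equation}\label{eq:cartan}
\alpha_i(\ff_i)=-1-q,\qquad\alpha_i(\ff_{i+1})=q,\qquad
\alpha_{i+1}(\ff_i)=1,
\end{equation}
while $\alpha_i(\ff_j)=0$ for $|i-j|>1$. The braid group fixes
\[
\vv=\textstyle\sum_j\ee_j\quad\text{and}\quad
\varphi=\sum_jq^{j-1}\ee_j^*,\qquad\text{and }\ \varphi(\vv)=[n]_q.
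\]
Put $\bL=\C\vv$ and $\bF=\ker\varphi$. The $\ff_i$ form a basis of $\bF$,
and the $\alpha_i$ form a basis of the annihilator of $\bL$. The reduced
Burau representation $\bF$ is irreducible if $[n]_q\ne0$ \cite[\S3]{DG}.
In the basis $\ff_i$, the element $\sigma_1\cdots\sigma_{n-1}$ acts by the
companion matrix of $(t^n-q^n)/(t-q)$. Hence the full twist
$\theta_n=(\sigma_1\cdots\sigma_{n-1})^n$ acts on $\bF$ as the scalar $q^n$.

Put $P=\vv\otimes\varphi$. A partial permutation diagram acts on
$\bE^{\otimes r}$ by moving tensor factors along its edges, applying
$\varphi$ at each isolated input node, and inserting $\vv$ at each
isolated output node. This is the action of $\PP_r([n]_q)$. Its image
$R_r$ is generated by the symmetric group $S_r$ and $p_1=P\otimes1$.

Let $\cC$ be the centralizer of $P$ in $\End(\bE)$. It consists of those
$X$ with $X\vv=\tau\vv$ and $\varphi X=\tau\varphi$ for some scalar
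$\tau=\tau(X)$. Its group of units is $\C^\times K$, where
\[
K=\{g\in\GL(\bE):g\vv=\vv,\ \varphi g=\varphi\}.
\]
Set $K_m=\{g\in K:(\det g)^m=1\}$ for $m\ge1$, and $K_\infty=K$. Let $G$ be
the image of $B_n$ in $\GL(\bE)$ and $\ov G$ its Zariski closure. Then
$\ov G\subset K_d$.

If $[n]_q\ne0$ then $\bE=\bL\oplus\bF$, $\cC=\C\oplus\End(\bF)$ and
$K=\GL(\bF)$. If $[n]_q=0$ then $\bE=\bL\oplus\bW\oplus\C\ee_n$, where $\bW$
is the span of $\ff_1,\dots,\ff_{n-2}$, and $\cC$ consists of all block
matrices
\begin{equation}\label{eq:block}
X=\begin{bmatrix}\tau&a&c\\0&A&b\\0&0&\tau\end{bmatrix},\qquad
A\in\End(\bW),\ a\in\bW^*,\ b\in\bW,\ \tau,c\in\C.
\end{equation}
In this case $K=U\rtimes\GL(\bW)$, where $U$ is defined by $\tau=1$,
$A=1$. It is the unipotent radical of the parabolic subgroup stabilizing
$\bL\subset\bF$. The subgroup $B_{n-1}$ fixes $\vv$ and $\ee_n$, and $\bW$
is its reduced Burau representation. We write $\Gamma\subset\GL(\bW)$ for
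its image. Note that $[n-1]_q\ne0$.

When $q=-1$, define an alternating form by
$\omega(\ee_i,\ee_j)=(-1)^{i+j}\sgn(j-i)$. Then
$\omega(\ff_i,-)=\alpha_i$, so $G$ preserves $\omega$, and $\omega$ has rank
at least $n-1$. For odd $n$ we have $\omega(\vv,-)=0$, and $\omega$ is
nondegenerate on $\bF$. For even $n$ we have $\omega(\vv,-)=\varphi$, and
$\omega$ is nondegenerate on $\bE$.

\begin{defn}
The pairs $(n,d)=(3,3)$, $(3,4)$, $(3,5)$, $(4,3)$, $(5,3)$ are
\emph{Platonic}. The pairs $(4,4)$ and $(6,3)$ are \emph{Euclidean}. All
other pairs with $3\le d\le\infty$ are \emph{ordinary}.
\end{defn}

For $d=3,4,5$ the order of $q$ is $6,4,10$ respectively. So $[n]_q\ne0$ for
Platonic pairs, and $(n,d)$ is Euclidean exactly when $[n]_q=0$ and
$(n-1,d)$ is Platonic.

\begin{thm}\label{thm:density}
The group $\ov G$ is as follows.
\begin{enumerate}
\item If $(n,d)$ is ordinary then $\ov G=K_d$.
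\item For the Platonic pairs, in the order listed, $G$ acts on $\bF$ as
the finite reflection group $G_4$, $G_8$, $G_{16}$, $G_{25}$, $G_{32}$ of
Shephard and Todd.
\item If $[n]_q=0$ and $d\ge3$ then $\ov G=U\rtimes\ov\Gamma$. For the
Euclidean pairs this is $U\rtimes G_8$ and $U\rtimes G_{32}$.
\item If $q=-1$ then $\ov G$ is $\Sp(\bF)$ for odd $n$, and the stabilizer
of $\vv$ in $\Sp(\bE)$ for even $n$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{sec:proof}. In the remaining case $q=1$,
$G$ is the group of permutation matrices.

\section{Invariants and highest weights}\noindent
We refer to \cite{GW} for standard facts on classical groups. The group
$\GL(\bE)$ acts by conjugation on
\[
M_r=\End(\bE^{\otimes r})=\bE^{\otimes r}\otimes(\bE^*)^{\otimes r},
\]
and $Z_r=M_r^G=M_r^{\ov G}$. For $t\in M_k$ with $k\le r$, we write
$t\otimes1\in M_r$ for $t$ acting in the first $k$ places.

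Let $V(\gamma)$ be the irreducible rational $\GL(\bE)$-module of highest
weight $\gamma=(\gamma_1\ge\cdots\ge\gamma_n)$. The Cartan projection
$V(\gamma)\otimes V(\gamma')\to V(\gamma+\gamma')$ kills no nonzero
decomposable tensor, because it is multiplication of sections of line
bundles on the irreducible flag variety.

Let $\cX$ be the set of dominant weights with $\sum\gamma_i=0$, and let
$\|\gamma\|$ be the sum of the positive entries of $\gamma$. Let
$k_1,k_2,\dots$ be the column lengths of the partition formed by the
positive entries of $\gamma\in\cX$. Define $l_1,l_2,\dots$ likewise from
the absolute values of the negative entries. Then $V(\gamma)$ is the
Cartan component of
\begin{equation}\label{eq:columns}
\textstyle\bigotimes_i\bigwedge^{k_i}\bE\otimes
\bigotimes_j\bigwedge^{l_j}\bE^*\subset M_{\|\gamma\|}.
\end{equation}
Using $t\mapsto t\otimes1$ and inspecting the weights of $M_r$, we see that
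the constituents of $M_r$ are exactly the $V(\gamma)$ with $\gamma\in\cX$
and $\|\gamma\|\le r$.

The subgroup in the next lemma need not be reductive.

\begin{lem}\label{lem:span}
Let $H\subset\GL(\bE)$ be a subgroup. Suppose that for each
$\gamma\in\cX$ we are given $T(\gamma)\subset M_{\|\gamma\|}^H$ whose images
under the $\GL(\bE)$-maps $M_{\|\gamma\|}\to V(\gamma)$ span $V(\gamma)^H$.
Then $M_r^H$ is spanned by the operators
\[
w(t\otimes1)w',\qquad w,w'\in S_r,\quad t\in T(\gamma),\quad\|\gamma\|\le r.
\]
\end{lem}

\begin{proof}
We use induction on $r\ge0$. Decomposing $M_r$ into irreducible
$\GL(\bE)$-modules shows that $M_r^H$ is spanned by elements $\Phi(t)$,
where $t\in T(\gamma)$, $k=\|\gamma\|\le r$, and $\Phi\colon M_k\to M_r$ is a
$\GL(\bE)$-map. By the first fundamental theorem for $\GL(\bE)$, we may
assume that $\Phi$ contracts $j\ge0$ pairs of indices, tensors with copies
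of the identity, and permutes indices. If $j=0$ then $\Phi(t)$ has the
required form. Otherwise $\Phi(t)=w(t'\otimes1)w'$ with $t'\in M_{k-j}^H$
and $k-j<r$, and the inductive hypothesis applies to $t'$.
\end{proof}

Put $\gamma^\circ=(\gamma_2,\dots,\gamma_{n-1})$. If $[n]_q=0$ then
$V(\gamma)^U$ is the irreducible module of highest weight $\gamma$ for the
Levi subgroup $\C^\times\times\GL(\bW)\times\C^\times$. Writing $W(\beta)$
for the irreducible $\GL(\bW)$-module of highest weight $\beta$, we get
\begin{equation}\label{eq:levi}
V(\gamma)^U\cong W(\gamma^\circ).
\end{equation}

\begin{lem}\label{lem:eigen}
Let $j\in\Z$, with $j=0$ if $(n,q)=(2,-1)$. The subspace $V(\gamma)_j$ of
$V(\gamma)$ on which $K$ acts by $\det^j$ has dimension one if
$\gamma_1\ge j\ge\gamma_n$ and $\gamma^\circ=(j,\dots,j)$. Otherwise it is
zero.
\end{lem}

\begin{proof}
If $[n]_q\ne0$, this is the branching rule from $\GL_n$ to $\GL_{n-1}$. If
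$[n]_q=0$, it follows from \eqref{eq:levi}.
\end{proof}

\section{The centralizer for ordinary pairs}\noindent
Define two operators of rank one in $M_{n-1}$ by
\[
x=(\ff_1\wedge\cdots\wedge\ff_{n-1})\otimes\varphi^{\otimes(n-1)},\qquad
y=\vv^{\otimes(n-1)}\otimes(\alpha_1\wedge\cdots\wedge\alpha_{n-1}),
\]
where wedge products are viewed as alternating tensors. An element
$g\in K$ has the same determinant on $\bE$, $\bF$ and $\bE/\bL$. So it
multiplies $x$ by $\det g$ and $y$ by $(\det g)^{-1}$. We agree that the
only integer divisible by $\infty$ is $0$.

\begin{prop}\label{prop:Km}
Let $1\le m\le\infty$, with $m=\infty$ if $(n,q)=(2,-1)$. Then $M_r^{K_m}$ is
spanned by the operators
\[
w(P^{\otimes i}\otimes x^{\otimes j}\otimes1)w',\qquad
w(P^{\otimes i}\otimes y^{\otimes j}\otimes1)w',
\]
where $w,w'\in S_r$, $i,j\ge0$, $m\mid j$ and $i+(n-1)j\le r$. In particular,
$M_r^K=R_r$ for every $q$.
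\end{prop}

\begin{proof}
We have $V(\gamma)^{K_m}=\bigoplus_{m\mid j}V(\gamma)_j$. This is trivial for
$m=\infty$, and otherwise it holds because $\det$ identifies $K/K_1$ with
$\C^\times$. Suppose that $\gamma\in\cX$, $j\ge0$ and $V(\gamma)_j\ne0$. By
Lemma \ref{lem:eigen},
\[
\gamma=i(1,0,\dots,0,-1)+j(1,\dots,1,1-n),\qquad i=\gamma_1-j\ge0,
\]
so $\|\gamma\|=i+(n-1)j$. The operator $P^{\otimes i}\otimes x^{\otimes j}$
lies in $M_{\|\gamma\|}$. It is a tensor product of nonzero vectors in copies
of $\bE$, $\bE^*$ and $\bigwedge^{n-1}\bE$, whose highest weights add up to
$\gamma$. Its Cartan projection is therefore nonzero, and spans the line
$V(\gamma)_j$. In the same way $P^{\otimes i}\otimes y^{\otimes j}$ accounts
for $V(\gamma)_{-j}$, with $(n-1,-1,\dots,-1)$ in place of
$(1,\dots,1,1-n)$. Now apply Lemma \ref{lem:span}.
\end{proof}

\begin{thm}\label{thm:ordinary}
Let $(n,d)$ be ordinary. If $r<d(n-1)$ then $Z_r=R_r$. If $r\ge d(n-1)$ then
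$Z_r\ne R_r$, and $Z_r$ is generated by
\[
S_r,\qquad p_1,\qquad x^{\otimes d}\otimes1,\qquad y^{\otimes d}\otimes1.
\]
\end{thm}

\begin{proof}
We have $Z_r=M_r^{K_d}$ by Theorem \ref{thm:density}. Each spanning operator
in Proposition \ref{prop:Km} is a product of the stated generators, and
only $j=0$ occurs if $r<d(n-1)$. Finally, $x^{\otimes d}\otimes1$ is not fixed
by $K$, so it is not in $R_r$.
\end{proof}

Let $\Lambda(n,r)\subset\Z^{n-1}$ be the set of partitions of size at most
$r$ with at most $n-1$ parts. Put $c_\lambda=\binom r{|\lambda|}f^\lambda$,
where $f^\lambda$ is the number of standard tableaux of shape $\lambda$.
Write $\lambda\sim\mu$ if $\lambda-\mu=(j,\dots,j)$ with $d\mid j$.

\begin{cor}\label{cor:dim}
For every $q$ we have $\dim R_r=\sum_{\lambda\in\Lambda(n,r)}c_\lambda^2$,
and $\PP_r([n]_q)$ acts faithfully if and only if $n>r$. If $(n,d)$ is
ordinary then
\[
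\dim Z_r=\sum_{\lambda,\mu\in\Lambda(n,r):\ \lambda\sim\mu}c_\lambda c_\mu.
\]
\end{cor}

\begin{proof}
Fix $m$ as in Proposition \ref{prop:Km}. By Lemma \ref{lem:eigen},
$\dim M_r^{K_m}$ does not depend on $q$, so we may compute it when
$[n]_q\ne0$. By classical Schur--Weyl duality, the Schur module
$\Delta(\lambda)$ of $\GL(\bF)$ has multiplicity $c_\lambda$ in
$(\bL\oplus\bF)^{\otimes r}$. It stays irreducible under $K_m$, and two such
modules become isomorphic exactly when they differ by a power of
$\det^m$. Taking $m=\infty$ and $m=d$ gives the two formulas. The sum of
$c_\lambda^2$ over all partitions of size at most $r$ is
$\sum_k\binom rk^2k!=\dim\PP_r([n]_q)$, and all these partitions lie in
$\Lambda(n,r)$ exactly when $n>r$.
\end{proof}

\begin{rmk}
If $(n,d)$ is ordinary and $[n]_q\ne0$, the proof shows that $Z_r$ is a
product of matrix algebras, one for each $\sim$-class in $\Lambda(n,r)$.
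The size of the matrices is the sum of the $c_\lambda$ over the class.
\end{rmk}

\section{The centralizer at $q=-1$}\noindent
Let $q=-1$ and $\Omega=\sum_{i,j}\sgn(j-i)\,\ee_i\otimes\ee_j$. An
alternating tensor is determined by its contractions with the $\alpha_i$,
and $(\alpha_i\otimes1)\Omega=\ff_i$. So $\Omega$ is the tensor inverse to
$\omega$, on $\bE$ for even $n$ and on $\bF$ for odd $n$. Thus $Z_2$ contains
\[
\varepsilon=\Omega\otimes\omega,\qquad
\varepsilon'=\Omega\otimes\varphi^{\otimes2},\qquad
\varepsilon''=\vv^{\otimes2}\otimes\omega.
\]

\begin{thm}\label{thm:minus}
Let $q=-1$. Then $Z_1=R_1$, and for $r\ge2$ the algebra $Z_r$ is generated by
$R_r$, $\varepsilon\otimes1$, $\varepsilon'\otimes1$ and
$\varepsilon''\otimes1$. For $r\ge2$ it equals $R_r$ if and only if $n=2$.
\end{thm}

\begin{proof}
We claim that $Z_r$ is spanned by tensor products of copies of $\vv$,
$\varphi$, $\Omega$, $\omega$ and $1_\bE$, with indices permuted. For odd $n$
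this is the first fundamental theorem for $\Sp(\bF)$, since $1-P$ is the
projection onto $\bF$.

For even $n$ we use the transfer principle \cite{Grosshans}. By Theorem
\ref{thm:density}, an element $t\in Z_r$ defines a regular
$\Sp(\bE)$-equivariant map $\bE\setminus\{0\}\to M_r$, $g\vv\mapsto g\cdot t$.
As $n\ge2$, this extends to a polynomial map on $\bE$. Polarizing its
homogeneous components, we write $t$ as a sum of terms
$\Phi(\vv^{\otimes k})$ with
$\Phi\in\Hom_{\Sp(\bE)}(\bE^{\otimes k},M_r)$. The claim follows from the first
fundamental theorem for $\Sp(\bE)$ and the identity $\omega(\vv,-)=\varphi$.

If a product in the claim has $i,j,k,l$ copies of
$\vv,\varphi,\Omega,\omega$, then $i+2k=j+2l$. So its factors can be grouped
into copies of $P$, $\varepsilon$, $\varepsilon'$, $\varepsilon''$ and $1_\bE$.
This proves the statements about generators.

If $n=2$ then $\ov G=U=K$, so $Z_r=R_r$. If $n\ge3$ then some element of $K$
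doubles both $\ff_1$ and $\ff_2$. Since $\omega(\ff_1,\ff_2)\ne0$, it does not
fix $\varepsilon''\otimes1$.
\end{proof}

\section{Enveloping algebras}\noindent
We now translate \eqref{II} and \eqref{III} into statements about ideals.
This is a familiar device in the theory of Schur algebras; compare
\cite{BK,Tange}. Let $\cO=\bigoplus\cO_r$ be the ring of polynomial functions
on $\cC$, and let $\cC_r$ be the span of the $X^{\otimes r}$ with $X\in\cC$.
The pairing $\langle X^{\otimes r},h\rangle=h(X)$ makes $\cC_r$ dual to
$\cO_r$. Let $I\subset\cO$ be the ideal spanned by the homogeneous
polynomials vanishing on $G$.

\begin{lem}\label{lem:ideals}
For every $q$ the following hold.
\begin{enumerate}
\item The algebras $R_r$ and $\cC_r$ are each other's centralizers.
\item $\im\C B_n=I_r^\perp\subset\cC_r$.
\item Let $t_1,t_2,\dots$ be operators with $t_i\in M_{k_i}$, and let
$J\subset\cO$ be generated by the entries of all
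$X^{\otimes k_i}t_i-t_iX^{\otimes k_i}$. The common centralizer of $R_r$ and
the $t_i\otimes1$ with $k_i\le r$ is $J_r^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
The centralizer of the $S_r$-conjugates of $p_1$ is $\cC^{\otimes r}$, whose
$S_r$-invariants form $\cC_r$. Since $\C^\times K$ is dense in $\cC$, the
centralizer of $\cC_r$ is $M_r^K=R_r$. This proves (a), and (b) is immediate.
For (c), the entries of the commutator with $t_i\otimes1$ are linear forms on
$\cC_r$. As elements of $\cO_r$ they are the entries of
$(X^{\otimes k_i}t_i-t_iX^{\otimes k_i})\otimes X^{\otimes(r-k_i)}$, and these
span $J_r$.
\end{proof}

\begin{prop}\label{prop:minus}
If $q=-1$ then \eqref{III} holds for all $n$ and $r$.
\end{prop}

\begin{proof}
For odd $n$ the module $\bE^{\otimes r}$ is semisimple. For $n=2$ we have
$\ov G=K$, and Lemma \ref{lem:ideals} applies with $I=0$. So let $n\ge4$ be
even. Then $\bW$ is orthogonal to $\vv$ and $\ee_n$, and
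$\omega(\ee_n,\vv)=1$. In \eqref{eq:block} we regard $a$ as a vector of $\bW$,
standing for the form $\omega(-,a)$. Write $\dagger$ for the symplectic
adjoint. Commutation with $\varepsilon''$ and $\varepsilon'$ gives the
equations $X^\dagger X=\tau^2=XX^\dagger$, that is,
\begin{equation}\label{eq:quadrics}
A^\dagger A=\tau^2=AA^\dagger,\qquad A^\dagger b=\tau a,\qquad Aa=\tau b.
\end{equation}
The solutions with $\tau=1$ form $\ov G$. Let $J\subset I$ be the ideal
defined by \eqref{eq:quadrics}. By Lemma \ref{lem:ideals} it is enough to
show that $J=I$. Since $\tau h\in I$ implies $h\in I$, induction on degree
reduces this to $I\subset J+(\tau)$. So we must show that the image $\ov I$
of $I$ in
\[
Q=\cO/(J+(\tau))=\C[A,a,b,c]/(A^\dagger A,\ AA^\dagger,\ A^\dagger b,\ Aa)
\]
is zero. The group $\Sp(\bW)\times\Sp(\bW)$ acts on $\cC$ by left and right
multiplication. It therefore acts on $Q$, and it preserves $\ov I$.

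Choose a decomposition $\bW=\bW_+\oplus\bW_-$ into Lagrangian subspaces.
Let $\mathcal D\subset\cC$ be the linear subspace defined by
\[
\tau=0,\qquad A\bW\subset\bW_+\subset\ker A,\qquad a,b\in\bW_+.
\]
We claim that $I$ vanishes on $\mathcal D$. By density it suffices to take
a point $(A_0,a_0,b_0,c_0)$ for which $A_0\colon\bW_-\to\bW_+$ is invertible.
There is a map $A_1\colon\bW_+\to\bW_-$, extended by zero on $\bW_-$, such
that $A(s)=sA_0+s^{-1}A_1$ is symplectic for all $s\ne0$. Put
\[
a(s)=sa_0+A_0^{-1}b_0,\qquad b(s)=A(s)a(s)=sb_0+A_1a_0,\qquad c(s)=sc_0.
\]
With $\tau=1$ these define $X(s)\in\ov G$, and $s^{-1}X(s)$ tends to the given
point as $s\to\infty$. This proves the claim.

It remains to show that no nonzero highest weight vector of $Q$ vanishes on
$\mathcal D$, for a suitable Borel subgroup. Let $Q_{k,l}$ be the part of
degree $k$ in $(A,b)$ and degree $l$ in $(A,a)$. For the first copy of
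$\Sp(\bW)$, the columns of $A$ and the vector $b$ are vector variables, and all
their symplectic products vanish in $Q$. So $Q_{k,l}$ is a quotient of a sum
of copies of $(\bW^*)^{\otimes k}$ modulo all insertions of $\omega$. By Weyl's
theorem on traceless tensors, each of its highest weights is a partition of
exactly $k$. Applying this argument to the columns of $A^\dagger$ and the
vector $a$, we find that the highest weights for the second copy are
partitions of $l$.

In each copy take the one-parameter subgroup acting on $\bW_\pm$ by
$s^{\mp1}$, and choose the Borel subgroup so that this subgroup pairs with a
partition to give its size. For the first copy, the coordinates of $A$ and $b$
have weights $\pm1$. A highest weight vector in $Q_{k,l}$ has weight $k$, so it
involves only those of weight $+1$. The same holds for $A$ and $a$ with the
second copy. The coordinates that survive both conditions, together with $c$,
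are exactly the coordinates of $\mathcal D$. Hence every highest weight vector
of $Q$ is represented by a polynomial in the coordinates of $\mathcal D$
alone, and it is zero if it vanishes on $\mathcal D$. Thus $\ov I=0$.
\end{proof}

\section{The seven exceptional pairs}\noindent
We need the following data on the Platonic groups. The degrees of the basic
invariants can be found in \cite{LT}; their product is the order of the group.
\[
\begin{array}{c|c|c|c|c}
(n,d)&G&\text{degrees }m_1,\dots,m_{n-1}&\text{order of }q^n&N(n,d)\\ \hline
(3,3)&G_4&4,6&2&3\\
(3,4)&G_8&8,12&4&4\\
(3,5)&G_{16}&20,30&10&6\\
(4,3)&G_{25}&6,9,12&3&3\\
(5,3)&G_{32}&12,18,24,30&6&4
\end{array}
\]
The next lemma is contained in the classification of unitary $t$-groups in
dimensions $2$, $3$ and $4$ in \cite{BNRT}. The number $25$ is computed there
in the proof for dimension $4$. For the groups of rank two, note that their
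projective images are the tetrahedral, octahedral and icosahedral groups.

\begin{lem}[\cite{BNRT}]\label{lem:moments}
Let $(n,d)$ be Platonic. Then
$\End_G(\bF^{\otimes k})=\End_{\GL(\bF)}(\bF^{\otimes k})$ if and only if
$k<N(n,d)$. For $G=G_{32}$ and $k=4$ the two dimensions are $25$ and $24$.
\end{lem}

For a Platonic pair, choose basic invariants
$h_i\in\Sym^{m_i}\bF\subset\bE^{\otimes m_i}$ of $G$. Put
$u_i=h_i\otimes\varphi^{\otimes m_i}\in Z_{m_i}$, and let $u_i^*$ be its adjoint
for a $G$-invariant Hermitian inner product on $\bE$. Set
\[
\nu=(n-1)\textstyle\sum_i(m_i-1),\qquad r_1=\nu+\max_i m_i.
\]

\begin{thm}\label{thm:platonic}
Let $(n,d)$ be Platonic.
\begin{enumerate}
\item $Z_r=R_r$ if and only if $r<N(n,d)$.
\item If $r\ge r_1$ then $Z_r$ is generated by $R_r$ and the operators
$u_i\otimes1$, $u_i^*\otimes1$ for $1\le i\le n-1$.
\item If $r<r_1$ then $Z_r\cong eZ_{r_1}e$, where
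$e=1^{\otimes r}\otimes(P/[n]_q)^{\otimes(r_1-r)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Equality holds exactly when $G$ and $\GL(\bF)$ have the same intertwiners
$\bF^{\otimes k}\to\bF^{\otimes l}$ for all $k,l\le r$. By Lemma
\ref{lem:moments}, we need only show that $G$ has no nonzero intertwiners when
$k\ne l$ and $k,l<N(n,d)$. The scalar $q^n\in G$ proves this unless
$(n,d)=(3,3)$ and $\{k,l\}=\{0,2\}$. In that case an intertwiner would give
$\bF\cong\bF^*$, which is impossible because $\det\sigma_1\ne\pm1$.

(b) The operator $P$ is a multiple of an orthogonal projection. So the algebra
with the stated generators is closed under adjoints, and equals its double
centralizer. By Lemma \ref{lem:ideals} it suffices to show that
$I_r\subset J_r$, where $J$ is the ideal attached to the $u_i$.

Setting $\tau=1$ identifies $\cO_r$ with the polynomials of degree at most $r$
in $Y\in\End(\bF)$. View $h_i$ as a function on $\bF^*$. Then $J_r$ contains
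the products of
\[
g_{i,\xi}(Y)=h_i(\xi Y)-h_i(\xi)\qquad(\xi\in\bF^*)
\]
with all polynomials of degree at most $r-m_i$. A common zero $Y$ of the
$g_{i,\xi}$ satisfies $\xi Y\in\xi G$ for every $\xi$. Since $\bF^*$ is not a
finite union of proper subspaces, $Y\in G$.

Choose a basis $\xi_1,\dots,\xi_{n-1}$ of $\bF^*$ whose members have trivial
stabilizers. The set $\Sigma=\{Y:\xi_jY\in\xi_jG\text{ for all }j\}$ has
$|G|^{n-1}$ elements. By Chevalley's theorem, the polynomial ring in $Y$ is
free over the subring generated by the $h_i(\xi_jY)$, with a homogeneous basis
$\mathcal B$ of $|G|^{n-1}$ elements of degree at most $\nu$. So any polynomial
can be reduced into the span of $\mathcal B$, without raising degrees, by
subtracting multiples of the $g_{i,\xi_j}$. These multiples vanish on $\Sigma$.
Thus $\mathcal B$ spans the functions on $\Sigma$, and by counting it is a basis
for them. It follows that a polynomial of degree at most $r$ vanishing on
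$\Sigma$ lies in $J_r$.

Now let $f\in I_r$. It vanishes at the common zeros of the $g_{i,\xi}$, so on
the finite set $\Sigma$ it agrees with a finite sum $\sum b_{i,\xi}g_{i,\xi}$,
where each $b_{i,\xi}$ is in the span of $\mathcal B$. This sum lies in $J_r$
because $r\ge r_1$. The difference vanishes on $\Sigma$, so $f\in J_r$.

(c) The idempotent $e$ projects onto a summand isomorphic to $\bE^{\otimes r}$.
\end{proof}

Now let $(n,d)$ be Euclidean, so that $\Gamma$ is $G_8$ or $G_{32}$. Identify
$\bW^*$ with the forms on $\bE$ vanishing on $\vv$ and $\ee_n$. With the
notation of \eqref{eq:columns}, put
\[
D(\gamma)=\textstyle\bigotimes_i\bigl(\vv\wedge\bigwedge^{k_i-1}\bW\bigr)
\otimes\bigotimes_j\bigl(\varphi\wedge\bigwedge^{l_j-1}\bW^*\bigr)
\subset M_{\|\gamma\|}.
\]

\begin{thm}\label{thm:euclid}
Let $(n,d)$ be Euclidean.
\begin{enumerate}
\item $Z_r$ is spanned by the $w(t\otimes1)w'$ with $w,w'\in S_r$,
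$t\in D(\gamma)^\Gamma$ and $\|\gamma\|\le r$.
\item $Z_r=R_r$ if and only if $r<8$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The space $D(\gamma)$ is nonzero, since $k_i,l_j\le n-1$. It is fixed
pointwise by $U$ and is stable under $\GL(\bW)$. Its Cartan projection is thus a
nonzero $\GL(\bW)$-submodule of $V(\gamma)^U$, hence all of it by
\eqref{eq:levi}. As $\Gamma$ is finite, $D(\gamma)^\Gamma$ maps onto
$V(\gamma)^{U\rtimes\Gamma}$. Apply Theorem \ref{thm:density} and Lemma
\ref{lem:span}.

(b) Call a weight $\beta\ne0$ \emph{special} if $W(\beta)^\Gamma\ne0$. By
\eqref{eq:levi}, $Z_r\ne M_r^K$ exactly when $\gamma^\circ$ is special for some
$\gamma\in\cX$ with $\|\gamma\|\le r$. By Lemma \ref{lem:moments}, no constituent
of $\End(\bW^{\otimes3})$ has a special highest weight.

The module $\Sym^4\bW$ is reducible under $\Gamma$, since its dimension ($5$ or
$35$) does not divide $|\Gamma|$ ($96$ or $155520$). Also
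$\End(\Sym^4\bW)=\bigoplus_{k=0}^4W(k,0,\dots,0,-k)$. Hence
$\beta_0=(4,0,\dots,0,-4)$ is special. The weight $\gamma=(4,\beta_0,-4)$ has
$\|\gamma\|=8$.

Suppose now that $\beta=\gamma^\circ$ is special and $\|\gamma\|\le7$. Let $s$ be
the sum of the positive entries of $\beta$, and $-s'$ the sum of its negative
entries. Dominance of $\gamma$ gives
\[
s+\max(\beta_1,0)\le7,\qquad s'+\max(-\beta_{n-2},0)\le7.
\]
The group $\Gamma$ contains the scalar $q^{n-1}$, of order $n$, so
$s\equiv s'\pmod n$.

Let $n=4$. Then $s,s'\le4$. If $s=s'$ then $\beta=(s,-s)$ with $s\le3$, which
is not special. Otherwise, up to duality, $\beta$ is $(2,2)$ or $(3,1)$. But
$W(2,2)=\det^2$ is nontrivial on $\Gamma$, and $W(3,1)=\Sym^2\bW\otimes\det$ is
irreducible of dimension $3$ under $\Gamma$ by Lemma \ref{lem:moments}.

Let $n=6$. Then $s,s'\le5$, so $s=s'$. One of the two signs occurs in at most
two entries of $\beta$, whence $s+s/2\le7$ and $s\le4$. So $W(\beta)$ occurs in
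$\End(\bW^{\otimes4})$. By Lemma \ref{lem:moments} only one special weight
occurs there, and it must be $\beta_0$. But $\beta_0$ violates the displayed
inequalities.
\end{proof}

\section{The main result}\noindent
We can now decide all three properties for all parameters.

\begin{thm}\label{thm:main}
Let $n\ge2$, $r\ge1$ and $q\in\C^\times$, and let $d$ be the order of $-q$.
\begin{enumerate}
\item The map $\PP_r([n]_q)\to\End_{B_n}(\bE^{\otimes r})$ is surjective if and
only if $r<N(n,d)$. It is injective if and only if $r<n$.
\item Suppose that $[n]_q\ne0$ or $q=-1$. Then \eqref{II} holds if and only if
$r<N(n,d)$, and \eqref{III} holds for all $r$.
\item Suppose that $[n]_q=0$ and $q\ne-1$. Then each of \eqref{II} and
\eqref{III} holds if and only if $r<N(n-1,d)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Injectivity is decided by Corollary \ref{cor:dim}. For $q\ne1$,
surjectivity is decided by Theorems \ref{thm:ordinary}, \ref{thm:minus},
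\ref{thm:platonic} and \ref{thm:euclid}. For $q=1$ we have $Z_1=R_1$ by Schur's
lemma. If $r\ge2$ then $Z_r\ne M_r^K$, because $\bF\otimes\bF$ has a nonzero
$G$-invariant and no nonzero $K$-invariant.

(b) If $[n]_q\ne0$ then $\bE$ is semisimple, so $\ov G$ is reductive and
\eqref{III} holds. For $q=-1$ use Proposition \ref{prop:minus}. Thus
$\im\C B_n$ and $Z_r$ are each other's centralizers, as are $\cC_r$ and $R_r$.
Hence $\im\C B_n=\cC_r$ if and only if $Z_r=R_r$.

(c) Here $n\ge3$ and $d\ge3$. Put $m=N(n-1,d)$, which is finite. Let
$I'\subset\C[\tau,A]$ be the analogue of $I$ for $B_{n-1}$. Since
$[n-1]_q\ne0$, part (b) and Lemma \ref{lem:ideals} show that $m$ is the least
degree in which $I'$ is nonzero. By Theorem \ref{thm:density}(c), $\ov G$
consists of the matrices \eqref{eq:block} with $\tau=1$, $A\in\ov\Gamma$ and
$a,b,c$ arbitrary. Therefore $I=I'\cO$.

If $r<m$ then $I_r=0$, so $\im\C B_n=\cC_r$. Both \eqref{II} and \eqref{III}
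follow from Lemma \ref{lem:ideals}(a).

Let $r\ge m$ and choose $0\ne h\in I'_m$. By minimality of $m$, $\tau$ does not
divide $h$. So $hc^{r-m}\in I_r$ is nonzero at some $X\in\cC$ with $\tau(X)=0$,
and then $X^{\otimes r}\notin\im\C B_n$. We show that $X^{\otimes r}$
nevertheless commutes with $Z_r$, which disproves both \eqref{II} and
\eqref{III}.

We have $X\vv=0$ and $\varphi X=0$. So tensor powers of $X$ kill every wedge
product divisible by $\vv$, and dually every wedge product divisible by
$\varphi$. Since $\varphi(\vv)=0$, the product
$\ff_1\wedge\cdots\wedge\ff_{n-1}$ is divisible by $\vv$, and
$\alpha_1\wedge\cdots\wedge\alpha_{n-1}$ is divisible by $\varphi$. Thus
\[
X^{\otimes k}t=0=tX^{\otimes k}
\]
whenever $t\in M_k$ is $P$, $x$, $y$, or an element of $D(\gamma)$ with
$\gamma\ne0$. By Theorems \ref{thm:ordinary} and \ref{thm:euclid},
$X^{\otimes r}$ commutes with $Z_r$.
\end{proof}

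Reading off the values of $N$ gives two consequences.

\begin{cor}
\begin{enumerate}
\item The equalities \eqref{I} and \eqref{II} hold for every $r$ if and only if
$q$ is not a root of unity or $(n,q)=(2,-1)$.
\item Let $q\ne\pm1$ and $r<n$. Then
$\PP_r([n]_q)\to\End_{B_n}(\bE^{\otimes r})$ is an isomorphism, except when $q$
is a primitive sixth root of unity and $(n,r)$ is $(4,3)$ or $(5,4)$.
\end{enumerate}
\end{cor}

\begin{example}
Let $n=3$ and let $q$ be a primitive cube root of unity, so that $[3]_q=0$ and
$d=6$. The algebra $\PP_r(0)$ maps onto $Z_r$ for $r\le11$. By Corollary
\ref{cor:dim}, its image in $Z_{12}$ has codimension $2f^{(6,6)}=264$. The ideal
$I$ is generated by $A^6-\tau^6$, and the double centralizer property already
fails at $r=6$.
\end{example}

\appendix
\section{Proof of Theorem \ref{thm:density}}\label{sec:proof}\noindent
Only Section \ref{sec:burau} is used here. The first lemma is a variant of a
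known result on pseudo-reflections; see \cite[Chapter 1]{Katz}.

\begin{lem}\label{lem:refl}
Let $\dim V\ge2$, and let $H\subset\GL(V)$ be an infinite irreducible group.
Suppose that $H$ is generated by the conjugates of an element $s$ that fixes a
hyperplane pointwise and has determinant $\zeta\ne\pm1$. Then
$\ov H\supset\SL(V)$.
\end{lem}

\begin{proof}
Let $V=\C f\oplus V_0$ be the eigenspace decomposition of $s$, and let $\h$ be
the Lie algebra of $\ov H$. Conjugation by $s$ has the distinct eigenvalues
$\zeta,1,\zeta^{-1}$. So $\h=\h_+\oplus\h_0\oplus\h_-$, where $\h_0$ commutes with
$s$, $\h_+\subset\Hom(V_0,\C f)$ and $\h_-\subset\Hom(\C f,V_0)$.

Suppose that $\h=\h_0$. Then $H$ centralizes $\h$, so the identity component of
$\ov H$ consists of scalars. Some positive power of $s$ is then scalar, hence
trivial. Thus $\det H$ is finite and $\h=0$, contrary to $H$ being infinite. So
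$\h$ contains an operator of rank one.

By Clifford's theorem, $V$ is a semisimple $\h$-module and $H$ permutes its
isotypic components transitively. If $u\ne0$ and $su$ lay in different
components, then $s^2u=(1+\zeta)su-\zeta u$ would lie in none. So $s$ and its
conjugates preserve every component, and $V$ is isotypic. Since $\h$ contains an
operator of rank one, $V$ is irreducible under $\h$.

By the Poincar\'e--Birkhoff--Witt theorem, $V=\C f+\h_-f$. Hence
$\h_-=\Hom(\C f,V_0)$, and dually $\h_+=\Hom(V_0,\C f)$. These two spaces
generate $\mathfrak{sl}(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Part (b) is due to Coxeter \cite{Coxeter}; see also \cite{LT,McMullen}. For the
Platonic pairs, the quotient of $B_n$ by the relations $\sigma_i^d=1$ is the
stated reflection group. In its reflection representation the $\sigma_i$ have
linearly independent roots, and the braid relations force \eqref{eq:cartan} once
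the roots are rescaled. So $\bF$ is that representation, up to Galois conjugacy.

\emph{Part (a) when $[n]_q\ne0$.} The case $n=2$ is clear, so let $n\ge3$. By
Lemma \ref{lem:refl} and the equality $\det\sigma_i=-q$, it suffices to show that
$G$ is infinite. Suppose that it is finite. Then $d<\infty$, and after Galois
conjugation we may assume that $-q=e^{2\pi\sqrt{-1}/d}$. The $\sigma_i$ are unitary
reflections for some Hermitian inner product on $\bF$. By \eqref{eq:cartan},
nonadjacent roots $\ff_i$ are orthogonal, and the squared cosine of the angle
between adjacent ones is
\[
\frac{q}{(1+q)^2}=\frac1{4\sin^2(\pi/d)}.
\]
After rescaling the roots, their Gram matrix is tridiagonal with diagonal entries
$1$ and adjacent entries $-1/(2\sin(\pi/d))$. Its least eigenvalue
$1-\cos(\pi/n)/\sin(\pi/d)$ must be positive. So $1/n+1/d>1/2$ and $(n,d)$ is
Platonic, a contradiction.

\emph{Part (c), and part (a) when $[n]_q=0$.} Here $n\ge3$. Write $\sigma_{n-1}$
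in the form \eqref{eq:block}. We first show that its block $A$ lies in
$\ov\Gamma$. If $(n,d)$ is ordinary, then so is $(n-1,d)$, and the case just
proved gives
\begin{equation}\label{eq:gamma}
\ov\Gamma=\{g\in\GL(\bW):(\det g)^d=1\},
\end{equation}
which contains $A$.

Suppose that $(n,d)$ is Euclidean. Let $f$ be the image of $\ff_{n-1}$ in
$\bW\cong\bF/\bL$, and let $\bW'$ be the span of $\ff_1,\dots,\ff_{n-3}$. On
$\bW=\bW'\oplus\C f$ we have
\[
A=\diag(1,-q),\qquad\theta_{n-2}=\diag(q^{-2},1),\qquad\theta_{n-1}=q^{-1}.
\]
If $n=4$ then $\sigma_1=\diag(-q,1)$ and $q^{-1}=-q$, so
$A=\theta_3\sigma_1^{-1}$. If $n=6$ then $A^2=\theta_4\theta_5^{-2}$ and $A^3=1$.
In both cases $A\in\Gamma$.

It follows that $\ov G\subset U\rtimes\ov\Gamma$ and that
$\sigma_{n-1}A^{-1}\in\ov G\cap U$. The blocks $a$ and $b$ of $\sigma_{n-1}$ are
both nonzero, because
\[
\sigma_{n-1}\ff_{n-2}=\ff_{n-2}+\ff_{n-1}\notin\bW,\qquad
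\sigma_{n-1}\ee_n-\ee_n=-\ff_{n-1}\notin\bL.
\]
The image of $\ov G\cap U$ in $U/[U,U]=\bW^*\oplus\bW$ is a closed subgroup, hence
a subspace. It is stable under $\Gamma$ and projects nontrivially to both
summands. The summands are irreducible, and they are not isomorphic because
$\det\sigma_1\ne\pm1$. So the image is everything, and taking commutators gives
$U\subset\ov G$. This proves (c), and with \eqref{eq:gamma} it completes (a).

\emph{Part (d).} The stated group is connected and contains $G$. Its Lie algebra
is $\Sym^2\bF$, where $uu'$ acts as $u\otimes\omega(u',-)+u'\otimes\omega(u,-)$.
Since $\sigma_i$ is unipotent, the Lie algebra of $\ov G$ contains
$\ff_i^2=2\log\sigma_i$. For $i\le j$, the bracket $[\ff_{j+1}^2,\ff_i\ff_j]$ is a
nonzero multiple of $\ff_i\ff_{j+1}$. By induction it contains every $\ff_i\ff_j$.
\end{proof}

\end{document}
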